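\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ue}{u^\eps}
\newcommand{\tu}{\tilde u}
\newcommand{\tom}{\tilde\omega}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fam}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Optimal timescales for effective models of wave propagation in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
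We determine for how long a constant-coefficient equation of order $2s+2$ can describe waves in media of period $\eps$. For every bounded elliptic periodic tensor, we construct a stable equation of this order whose $L^2$ error on $[0,T]$, for data of finite energy, is at most $C\eps(1+T/\eps)^{1/n}$. Here $n=2s+3$ in dimension $d\ge2$, $n=4s+3$ in dimension one, and $C$ is independent of $s$, $T$ and the domain. In one dimension, this raises the timescale $\eps^{-2s-2}$ of the known hierarchies to $\eps^{-4s-2}$. Both exponents are proved to be optimal: on suitable media no stable equation of the same order does better, whatever its number of time derivatives. For every dispersive medium, the least order of a Boussinesq-type equation with error $O(\eps)$ is shown to be comparable to $\log(T/\eps)$. Finally, we characterize the asymptotically best equations in the family of Abdulle and Pouchon as the solutions of a convex problem.
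\end{abstract}

\section{Introduction}

A long wave in a finely structured material travels at first as if the material were homogeneous, but over large distances the microstructure disperses it. The basic model is
\begin{equation}\label{eq:wave}
\partial_t^2\ue-\nabla\cdot\big(a(\tfrac x\eps)\nabla\ue\big)=f\quad\text{in }(0,T]\times\Omega,
\qquad \ue(0)=u_0,\quad\partial_t\ue(0)=u_1,
\end{equation}
where $a$ is periodic and $\eps\ll1$. A direct simulation must resolve the scale $\eps$ throughout a large domain, and one therefore replaces \eqref{eq:wave} by an effective equation with constant coefficients. The homogenized wave equation is adequate for bounded $T$ \cite{BFM}. At $T\sim\eps^{-2}$, a fourth order correction is needed \cite{SS,Lam,DLS,ABV}.

Arbitrary timescales were reached in \cite{BG,ALR}, by regularizing or filtering a truncated series. Abdulle and Pouchon \cite{AP} introduced a family $\fam_s$ of Boussinesq-type equations of order $2s+2$ that are well-posed as they stand. They proved an $O(\eps)$ error estimate for very smooth solutions and $T=O(\eps^{-\alpha})$, $\alpha\le2s+1$, and asked how to single out the best equation of the family. Duerinckx, Gloria and Ruf \cite{DGR} then obtained estimates with geometric dependence on the order, for smooth well-prepared data. For $s=0$, the sharp dependence on $T$ and on the regularity of the data is due to Dorodnyi and Suslina \cite{DS}. We refer to \cite{CL} for a review, and to \cite{CBR} for recent fourth order models in elasticity.

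In these hierarchies, an equation of order $2s+2$ is justified at best for $T\ll\eps^{-2s-2}$. However, equations of this order have many free coefficients, all the more if higher time derivatives are admitted. It is natural to ask whether these coefficients can be used to reach longer times. The two main results of this paper show that the best timescale available for all media is
\[
\eps^{-4s-2}\quad\text{if }d=1,\qquad\qquad \eps^{-2s-2}\quad\text{if }d\ge2.
\]

The first main result (Theorem \ref{thm:error}) is an error estimate for explicit equations that attain these timescales. In every dimension, we give a member of $\fam_s$ that requires no tuning. In one dimension, we do better with a wave equation coupled to $s$ oscillators. The estimate holds in $L^2$, for all data of finite energy and all times, with a constant independent of $s$.

The second main result (Theorem \ref{thm:barrier}) is the matching lower bound. It applies to all stable equations of order $2s+2$ that reduce to the homogenized one at $\eps=0$, however they are derived or initialized. It is a worst-case statement, proved on particular media. We complement it with a bound on the order of Boussinesq-type equations that holds for every dispersive medium (Theorem \ref{thm:log}), and with a criterion for the best equation in $\fam_s$ (Theorem \ref{thm:best}).

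Section \ref{sec:first} contains the effective equations, the error estimate and a comparison with earlier work. The optimality results are stated in Section \ref{sec:second}, and the proofs are collected in Section \ref{sec:proofs}.

\subsection*{Definitions and notation}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $\|\cdot\|_T$ for that of $L^\infty(0,T;L^2(\Omega))$. The Fourier transform is unitary, and $|v|_\sigma=\||\xi|^\sigma\hat v\|$. The mean over the cell is $\langle\cdot\rangle$. For a tensor $q$ of order $j$ we set $q(k)=q_{i_1\cdots i_j}k_{i_1}\cdots k_{i_j}$. The dot product on $\C^d$ is bilinear. The size of the data and the length that governs the error are
\[
D_\sigma=|u_0|_\sigma+|u_1|_{\sigma-1}+\int_0^T|f(t)|_{\sigma-1}\,dt\quad(\sigma\ge1),
\qquad\qquad h_n=\eps\,(T/\eps)^{1/n}.
\]

\subsection*{Settings of the problem}

The cell is $Y=(0,2\pi)^d$; a diagonal change of variables reduces any rectangular cell to this one. The tensor $a$ is real, symmetric, measurable and $Y$-periodic, with $\lambda|\xi|^2\le a(y)\xi\cdot\xi\le\Lambda|\xi|^2$ for some $\lambda,\Lambda>0$. Its homogenized tensor is $a^0$. The domain $\Omega$ is either $\R^d$, or a box made of whole cells of size $2\pi\eps$ with periodic boundary conditions. We assume that $u_0\in L^2(\Omega)$ and $D_1<\infty$.

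\section{First main result: effective equations and a priori error estimate}\label{sec:first}

In \ref{sub:derivation} we derive the effective equations from the first Bloch eigenvalue. The error estimate is stated in \ref{sub:estimate} and compared with the literature in \ref{sub:comparison}.

\subsection{Derivation of the effective equations}\label{sub:derivation}

For $k\in\C^d$, let $L(k)$ be the operator in $L^2(Y)$ associated with the form
\[
\fa_k(v,w)=\big\langle a(\nabla+ik)v\cdot(\nabla-ik)\bar w\big\rangle,\qquad v,w\in H^1_{\rm per}(Y).
\]
Let $k$ be real with $|k|\le\frac12$. By comparison with the Laplacian, the lowest eigenvalue $\mu(k)$ of $L(k)$ satisfies $\lambda|k|^2\le\mu(k)\le\Lambda|k|^2$, and the second one is at least $\lambda/4$. We set $\omega=\sqrt\mu$. The analyticity of $\mu$ is classical, and we need it with explicit constants.

\begin{lemma}\label{lem:bloch}
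Let $k_0=\frac18\sqrt{\lambda/\Lambda}$. The function $\mu$ extends to an even holomorphic function on $\{k\in\C^d:|k|<k_0\}$, whose values are eigenvalues of $L(k)$. Its expansion $\mu=\sum_{j\ge0}\mu_{2j+2}$ in homogeneous polynomials satisfies $\mu_2=a^0(k)$ and
\begin{equation}\label{eq:taylor}
|\mu_{2j+2}(k)|\le3\Lambda|k|^2(|k|/k_0)^{2j}\qquad\text{for all }k\in\C^d.
\end{equation}
\end{lemma}

\subsubsection*{Boussinesq-type equations}

Given real polynomials $A\ge0$ and $B>0$ on $\R^d$, consider
\begin{equation}\label{eq:bous}
B(-i\eps\nabla)\big(\partial_t^2\tu-f\big)+\eps^{-2}A(-i\eps\nabla)\tu=0,\qquad \tu(0)=u_0,\quad\partial_t\tu(0)=u_1.
\end{equation}
With $\tom=\sqrt{A/B}$ and $W=\eps^{-1}\tom(-i\eps\nabla)$, the solution is
\begin{equation}\label{eq:duhamel}
\tu(t)=\cos(tW)u_0+\frac{\sin(tW)}{W}u_1+\int_0^t\frac{\sin((t-t')W)}{W}f(t')\,dt'.
\end{equation}
The family $\fam_s$ of \cite[Definition 2.6]{AP}, where $s=\lfloor\alpha/2\rfloor$, consists of the equations \eqref{eq:bous} with
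\[
A(k)=\sum_{r=0}^sa^{2r}(k),\qquad B(k)=\sum_{r=0}^sb^{2r}(k),\qquad b^0=1.
\]
The tensors $a^{2r}$ and $b^{2r}$ have orders $2r+2$ and $2r$. They are major symmetric and positive semidefinite, and they satisfy
\begin{equation}\label{eq:constraint}
B(k)\mu(k)-A(k)=O(|k|^{2s+4}).
\end{equation}
Indeed, expanding the eigenfunction of mean one as $\sum_j\chi^j(ik)$ gives the cell problems of \cite{AP} and $\mu_{2r+2}=(-1)^rg^{2r}$ in their notation. Their constraints then read $a^{2r}(k)=\sum_{j=0}^rb^{2r-2j}(k)\mu_{2j+2}(k)$, which is \eqref{eq:constraint}. It turns out that a single choice of $B$ works for all media of a given contrast.

\begin{lemma}\label{lem:explicit}
Let $\beta=512\,d^2(\Lambda/\lambda)^2$. The polynomials
\begin{equation}\label{eq:explicit}
b^{2r}(k)=(\beta|k|^2)^r,\qquad a^{2r}(k)=\sum_{j=0}^r(\beta|k|^2)^{r-j}\mu_{2j+2}(k),\qquad0\le r\le s,
\end{equation}
define an equation in $\fam_s$. It satisfies $A/B\ge\frac\lambda2|k|^2$ on $\R^d$, and $|\mu-A/B|\le\Lambda|k|^2(\beta|k|^2)^{s+1}$ for real $k$ with $\beta|k|^2\le1$.
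\end{lemma}

\subsubsection*{Oscillator models in one dimension}

For $d=1$, it is better to approximate $k^2$ as a function of $\mu$, because this is a Stieltjes function.

\begin{lemma}\label{lem:stieltjes}
Let $d=1$. There are $\nu_0>0$, depending only on $\lambda,\Lambda$, and a positive measure $\eta$ on $[0,1/\nu_0]$ of mass $1/a^0$, with $\eta(\{0\})\ge1/\Lambda$, such that
\[
k^2=Z(\mu(k))\quad\text{for real $k$ with }\Lambda k^2<\nu_0,\qquad\text{where }Z(\nu)=\int\frac{\nu}{1-\theta\nu}\,d\eta(\theta).
\]
\end{lemma}

Apply the $s$-point Gauss quadrature rule to the measure $\theta\,d\eta(\theta)$. This gives nodes $\theta_j\in(0,1/\nu_0]$ and positive weights, which we write $w_j\theta_j$, $1\le j\le s$. (If the measure has fewer than $s$ points in its support, use these points.) Set $\theta_0=0$ and $w_0=1/a^0-\sum_{j\ge1}w_j$. Then
\begin{equation}\label{eq:radau}
\sum_{j\ge0}w_jp(\theta_j)=\int p\,d\eta\qquad\text{for all polynomials $p$ of degree at most }2s.
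\end{equation}
Choosing $p=\prod_{j\ge1}(1-\theta/\theta_j)^2$ shows that $w_0\ge\eta(\{0\})\ge1/\Lambda$. The effective model is
\begin{equation}\label{eq:osc}
w_0(\partial_t^2\tu-f)-\partial_x^2\tu+\sum_{j\ge1}\frac{w_j}{\eps^2\theta_j}(\tu-v_j)=0,
\qquad
\partial_t^2v_j+\frac{v_j-\tu}{\eps^2\theta_j}=f,
\end{equation}
where $\tu$ and all the $v_j$ have the initial data $u_0,u_1$. This is a wave equation of speed at most $\sqrt\Lambda$ coupled to ordinary differential equations, and it has a nonnegative conserved energy for $f=0$. In that case, eliminating the $v_j$ gives a scalar equation of order at most $2s+2$, with symbol
\begin{equation}\label{eq:oscsymbol}
a^0\big(Z_s(\zeta^2)-k^2\big)\prod_{j\ge1}(1-\theta_j\zeta^2),\qquad Z_s(\nu)=\sum_{j\ge0}\frac{w_j\nu}{1-\theta_j\nu},
\end{equation}
where $\zeta$ and $k$ are dual to $t/\eps$ and $x/\eps$.

\subsection{A priori error estimate}\label{sub:estimate}

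\begin{theorem}\label{thm:error}
Let $s\ge0$ and assume one of the following:
\begin{itemize}
\item[(i)] $d\ge1$, $\tu$ solves \eqref{eq:bous} with the coefficients \eqref{eq:explicit}, and $n=2s+3$;
\item[(ii)] $d=1$, $\tu$ solves \eqref{eq:osc}, and $n=4s+3$.
\end{itemize}
Then, for all $\eps,T>0$ and $1\le\sigma\le n$,
\begin{equation}\label{eq:error}
\|\ue-\tu\|_T\le C\eps D_1+(Ch_n)^\sigma D_\sigma,
\end{equation}
where $C$ depends only on $d,\lambda,\Lambda$. For an arbitrary equation in $\fam_s$, \eqref{eq:error} holds with $\sigma=n=2s+3$ and a constant that also depends on $s$ and on the tensors.
\end{theorem}

The two endpoints $\sigma=1$ and $\sigma=n$ give, up to the value of $C$,
\[
\|\ue-\tu\|_T\le C\eps(1+T/\eps)^{1/n}D_1,\qquad\qquad\|\ue-\tu\|_T\le C\eps D_1+C^n\,T\eps^{n-1}D_n.
\]
On the timescale $T=\eps^{-\alpha}$ with $0\le\alpha\le n-2$, the error is $O(\eps)$ as soon as $D_1$ and $D_\sigma$ are bounded for $\sigma=n/(n-1-\alpha)$. If $s\ge\log(1+T/\eps)$, the error is at most $C\eps D_1$, so that finite energy is enough.

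\subsection{Comparison with other estimates in the literature}\label{sub:comparison}

The estimate of \cite[Theorem 2.8]{AP} is in a norm weaker than $L^2$, with an equivalence constant that grows with the domain. It involves $\alpha+2s+4$ derivatives of $\tu$ if $d\le3$, and more otherwise. Theorem \ref{thm:error} gives the $L^2$ estimate for the whole family, in every dimension and in terms of the data alone. For \eqref{eq:explicit}, it asks for $(\alpha+3)/2$ derivatives of $u_0$ if $\alpha=2s$, and for $\alpha+2$ if $\alpha=2s+1$.

In \cite[Theorem 1]{DGR}, the initial data vanish, and a two-scale expansion of order $\ell$ has error $(C\eps)^\ell(1+t)$ times a norm of $f$ with $C\ell$ derivatives in space and time. A Boussinesq-type equation is among the well-posed variants considered there. That result also controls the energy norm, which we do not consider. For the $L^2$ error, part (i) replaces these assumptions by the optimal ones. For $s=0$ and $\sigma=3/2$, it is the estimate of \cite{DS}. Its proof follows the spectral method of \cite{BS,DLS,DS}.

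Part (ii) doubles the exponent of the timescale at a fixed order of the equation. The case $s=1$ has precursors. Fourth order models with higher time derivatives, tuned to match one more term of the dispersion relation, appear in \cite{PAT,WG}, and a hyperbolic formulation that is well-posed for every microstructure is given in \cite{CoL}. We know of no earlier stable model with this gain at every order. The gain concerns the order of the equation, not the number of cell problems, since \eqref{eq:osc} is computed from $\mu_2,\dots,\mu_{4s+2}$.

\section{Second main result: optimality of the timescales}\label{sec:second}

In this section, $\Omega=\R^d$ and $u_1=f=0$.

\subsection{A barrier for all equations of a given order}

\begin{definition}
A \emph{local equation of order $m$} is an equation
\begin{equation}\label{eq:local}
Q(-i\eps\partial_t,-i\eps\nabla)\tu=0,\qquad Q(\zeta,k)=\zeta^2-a^0(k)+(\text{terms of degrees }3,\dots,m),
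\end{equation}
where the polynomial $Q$ has complex coefficients independent of $\eps$ and $T$. It is \emph{stable} if no plane wave grows exponentially, that is, if $Q(\zeta,k)\ne0$ for $k\in\R^d$ and $\im\zeta<0$.
\end{definition}

Damping and higher time derivatives are allowed. The equations of $\fam_s$ are stable local equations of order $2s+2$. So is the one with symbol \eqref{eq:oscsymbol}, because $Z_s$ maps $\C\setminus[0,\infty)$ into itself.

\begin{theorem}\label{thm:barrier}
Let $s\ge0$. Set $n=4s+3$ if $d=1$, and $n=2s+3$ if $d\ge2$. There are scalar media $a$, given by trigonometric polynomials arbitrarily close to $1$, with the following property. For every local equation of order $2s+2$, assumed stable if $d=1$, there are $K,\tau_0>0$ such that, whenever $T/\eps\ge\tau_0$, some real $u_0\ne0$ with Fourier support in $\{|\xi|\le K/h_n\}$ satisfies
\begin{equation}\label{eq:barrier}
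\|\ue-\tu\|_T\ge\tfrac15\|u_0\|
\end{equation}
for all distributional solutions $\tu\in L^\infty(0,T;L^2(\R^d))$ of \eqref{eq:local}.

If $d=1$ and the local equation has the form \eqref{eq:bous}, the same holds with $n=2s+3$.
\end{theorem}

The right-hand side of \eqref{eq:barrier} is at least $\frac15(h_n/K)^\sigma|u_0|_\sigma$. Hence the last term in \eqref{eq:error} is optimal for each $\sigma$. At $T=\eps^{1-n}$ we have $h_n=1$, and the relative error is of order one for data with bounded frequencies. This proves that the timescales announced in the introduction cannot be improved. The last assertion shows that, on these media, \eqref{eq:osc} outlasts every equation in $\fam_s$ when $s\ge1$.

For $d=1$, the theorem is akin to the Daniel--Moore order barrier for stable time integrators \cite{WHN}, although our proof counts real intersections instead of using order stars. For $d\ge2$, the obstruction is algebraic and is found in a complex direction $k$.

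\subsection{The least order needed to reach a given time}

For an equation \eqref{eq:bous}, we set
\[
\Err=\sup_{0\ne u_0\in H^1(\R^d)}\frac{\|\ue-\tu\|_T}{\|\nabla u_0\|}.
\]
We call the medium \emph{dispersive} if $\mu\not\equiv\mu_2$, that is, if at least one higher order homogenized tensor has a nonzero symmetric part.

\begin{theorem}\label{thm:log}
If the medium is not dispersive, the homogenized equation has $\Err\le C\eps$ for all $T$. If it is dispersive, there are $c,C>0$, depending only on $a$, such that
\[
\Err\ge\eps\big((T/\eps)^{c/(s+1)}-C\big)
\]
for all $s\ge0$, all $T\ge\eps$ and all real polynomials $A\ge0$, $B>0$ of degree at most $2s+2$.
\end{theorem}

Here $A$ and $B$ may depend on $\eps$ and $T$. Fix a sufficiently large constant $C_*$. By Theorems \ref{thm:error} and \ref{thm:log}, on any dispersive medium the least order of an equation \eqref{eq:bous} with $\Err\le C_*\eps$ lies between two constant multiples of $\log(T/\eps)$, as $T/\eps\to\infty$.

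\subsection{The best equation in the family}

\begin{theorem}\label{thm:best}
For a fixed equation in $\fam_s$, let $n=2s+3$ and
\[
M=\max_{|e|=1}\frac{\big|\sum_{r=0}^sb^{2r}(e)\,\mu_{2s+4-2r}(e)\big|}{2\sqrt{a^0(e)}},
\qquad c_n=\max_{x>0}\frac{2|\sin(x/2)|}{x^{1/n}}.
\]
Then $\Err/h_n\to c_nM^{1/n}$ as $T/\eps\to\infty$.

If $d=1$ and the expansion $k^2/\mu(k)=\sum_j\gamma_jk^{2j}$ has $\gamma_1,\dots,\gamma_{s+1}>0$, then the unique minimizer of $M$ in $\fam_s$ is given by $a^{2r}=0$ and $b^{2r}=a^0\gamma_r$, $1\le r\le s$.
\end{theorem}

The family is defined by linear equations and semidefiniteness constraints, and $M$ is a convex function of the tensors. Finding the asymptotically best equation, as asked in the conclusion of \cite{AP}, is thus a finite-dimensional convex problem. Its data are $\mu_2,\dots,\mu_{2s+4}$. By \eqref{eq:weak1} below, the condition on the $\gamma_j$ holds for instance for $a=1+2\delta\cos y$, with $\delta\ne0$ small depending on $s$.

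\section{Proofs of the main results}\label{sec:proofs}

The change of variables $(t,x)\mapsto(t/\eps,x/\eps)$ replaces $T$ by $T/\eps$ and multiplies $D_\sigma$ by $\eps^{\sigma-d/2}$ and $L^2$ norms by $\eps^{-d/2}$. All the statements are invariant under it. We therefore take $\eps=1$, write $u$ for $\ue$, and have $h_n=T^{1/n}$.

\subsection{Construction of the effective equations (Lemmas \ref{lem:bloch}--\ref{lem:stieltjes})}

\begin{proof}[Proof of Lemma \ref{lem:bloch}]
Let $H$ be the space of functions in $H^1_{\rm per}(Y)$ with zero mean, normed by $\|\phi\|_a^2=\fa_0(\phi,\phi)$. The Poincar\'e inequality gives $\langle|\phi|^2\rangle\le\|\phi\|_a^2/\lambda$. Hence $\langle|a^{1/2}k\phi|^2\rangle^{1/2}\le\frac18\|\phi\|_a$ for $|k|<k_0$. If $|\nu|\le\lambda/16$, the form $\fa_k(\phi,w)-\nu\langle\phi\bar w\rangle$ thus differs from the scalar product of $H$ by a form of norm at most $\frac28+\frac1{64}+\frac1{16}<\frac13$. Moreover, $|\fa_k(1,w)|$ and $|\fa_k(w,1)|$ are at most $\frac98\sqrt\Lambda|k|\|w\|_a$. So there is a unique $\phi\in H$, holomorphic in $(k,\nu)$, with
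\[
\fa_k(1+\phi,w)=\nu\langle\phi\bar w\rangle\quad\text{for all }w\in H,
\]
and $\|\phi\|_a\le\frac{27}{16}\sqrt\Lambda|k|$. The function $G(k,\nu)=\fa_k(1+\phi,1)$ satisfies
\[
|G|\le\big(1+\tfrac{243}{128}\big)\Lambda|k|^2\le3\Lambda|k|^2<\lambda/16.
\]
By Rouch\'e's theorem, $\nu=G(k,\nu)$ has a unique root in $|\nu|<\lambda/16$. This root is holomorphic in $k$, bounded by $3\Lambda|k|^2$, and is an eigenvalue of $L(k)$ with eigenfunction $1+\phi$. For real $k$ it lies below $\lambda/4$, so it equals $\mu(k)$. Complex conjugation shows that $\mu$ is even, and Cauchy's inequalities on complex lines give \eqref{eq:taylor}. The linear part of $\phi$ is the first corrector evaluated at $ik$, whence $\mu_2=a^0(k)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:explicit}]
Let $M_j$ be the symmetric tensor with $M_j(k)=\mu_{2j+2}(k)$, viewed as a symmetric operator on $(\R^d)^{\otimes(j+1)}$. Its Hilbert--Schmidt norm is at most the $\ell^2$ norm of the coefficients of $\mu_{2j+2}$. By Parseval's identity on the torus $|k_1|=\dots=|k_d|=1$ and \eqref{eq:taylor}, we get $\|M_j\|\le3\Lambda d\,(d/k_0^2)^j$. Since $d/(\beta k_0^2)=\lambda/(8d\Lambda)\le\frac18$,
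\[
\sum_{j\ge1}\beta^{-j}\|M_j\|\le\tfrac37\lambda.
\]
The polynomials \eqref{eq:explicit} are represented by the symmetric operators $b^{2r}=\beta^r\,\mathrm{Id}^{\otimes r}$ and
\[
a^{2r}=\sum_{j=0}^r\beta^{r-j}\,\mathrm{Id}^{\otimes(r-j)}\otimes M_j\ \ge\ \tfrac\lambda2\beta^r\,\mathrm{Id}^{\otimes(r+1)},
\]
where we used $M_0=a^0\ge\lambda$. This proves the sign conditions and $A\ge\frac\lambda2|k|^2B$. Next, $B\mu-A$ is the sum of the terms $(\beta|k|^2)^r\mu_{2j+2}$ with $0\le r\le s$ and $r+j>s$. Each $j$ occurs at most $j$ times, and $k_0^{-2}\le\beta/8$. For $\beta|k|^2\le1$, we obtain
\[
|B\mu-A|\le3\Lambda|k|^2(\beta|k|^2)^{s+1}\sum_{j\ge1}j8^{-j}\le\Lambda|k|^2(\beta|k|^2)^{s+1}.
\]
As $B\ge1$, the lemma follows.
\end{proof}

We record that every eigenvalue $\nu$ of $L(k)$, $k\in\C^d$, satisfies
\begin{equation}\label{eq:range}
\re\nu\ge-\Lambda|\im k|^2.
\end{equation}
Indeed, $\re\fa_k(v,v)=\fa_{\re k}(v,v)-\langle(a\im k\cdot\im k)|v|^2\rangle$.

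\begin{proof}[Proof of Lemma \ref{lem:stieltjes}]
Let $z_0=\lambda k_0^2/(8\Lambda)$ and $\nu_0=\lambda z_0/2$. By \eqref{eq:taylor}, $|\mu(\sqrt z)-a^0z|\le\frac37\lambda z_0$ on $|z|=z_0$. By Rouch\'e's theorem, for $|\nu|<\nu_0$ the equation $\mu(\sqrt z)=\nu$ has a unique root $z=Z(\nu)$ in $|z|<z_0$. The function $Z$ is holomorphic and real on the real axis, with $Z(0)=0$ and $Z'(0)=1/a^0$. For real $k$ with $\Lambda k^2<\nu_0$, we have $Z(\mu(k))=k^2$.

We continue $Z$ by the classical argument for the quasimomentum \cite{MO,JM}. Let $\nu\notin[0,\infty)$. The monodromy matrix of $-(a\psi')'=\nu\psi$ has determinant one and no eigenvalue of modulus one. So there is a Floquet solution $\psi$ that decays at $+\infty$, unique up to a factor. Integration by parts gives
\[
(a\psi'\bar\psi)(y)=\nu\int_y^\infty|\psi|^2-\int_y^\infty a|\psi'|^2\ne0.
\]
Thus $\psi$ has no zeros, and $k(\nu)=-i\langle\psi'/\psi\rangle$ is holomorphic, with $\psi(y+2\pi)=e^{2\pi ik(\nu)}\psi(y)$. The decay means that $\im k(\nu)>0$. The displayed identity shows that $\re k(\nu)$ has the sign of $\im\nu$ and vanishes for $\nu<0$.

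For small $\nu<0$, write $Z(\nu)=-\kappa^2$ with $\kappa>0$. Then $\nu=\mu(i\kappa)$, so $e^{-\kappa y}\,$ times a periodic function is a decaying solution, and $k(\nu)=i\kappa$. Hence $k(\nu)^2$ continues $Z$ to $\C\setminus[\nu_0,\infty)$, and $Z$ maps the upper half-plane into itself. Since $Z(0)=0$, the Nevanlinna representation reads
\[
Z(\nu)=c\nu+\int_{[\nu_0,\infty)}\frac{\nu\,d\varrho(t)}{t(t-\nu)},\qquad c\ge0,\quad\varrho\ge0,\quad\int t^{-2}d\varrho(t)<\infty.
\]
The substitution $\theta=1/t$ gives the measure $\eta$, with mass $Z'(0)$ and $\eta(\{0\})=c=\lim_{\nu\to-\infty}Z(\nu)/\nu$. Finally, for $\nu<0$, \eqref{eq:range} at $k(\nu)$ gives $\nu\ge\Lambda Z(\nu)$. Hence $c\ge1/\Lambda$.
\end{proof}

\subsection{Proof of the a priori error estimate (Theorem \ref{thm:error})}

In this subsection, constants depend only on $d,\lambda,\Lambda$ unless stated otherwise. Fix $k_1>0$ with $\beta k_1^2\le1$ and, if $d=1$, $\Lambda k_1^2\le\nu_0/2$. Let $\Pi$ be the Fourier projection onto $\{|k|\le k_1\}$.

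We use the following consequence of the spectral theorem. Let $H\ge0$ be a self-adjoint operator with discrete spectrum, whose lowest eigenvalue is $\nu_1$ and whose second one is at least $\nu_2>0$. The component of a vector $v$ orthogonal to the first eigenvector has norm at most $\nu_2^{-1/2}\|H^{1/2}v\|$. Hence
\begin{equation}\label{eq:gap}
\|F(H)v-F(\nu_1)v\|\le2\sup_{[\nu_1,\infty)}|F|\cdot\min\big\{\|v\|,\ \nu_2^{-1/2}\|H^{1/2}v\|\big\}.
\end{equation}
We apply this to $F(\nu)=\cos(t\sqrt\nu)$ and $F(\nu)=\sin(t\sqrt\nu)/\sqrt\nu$, for which the supremum is at most $1$ and $\nu_1^{-1/2}$, respectively.

\begin{lemma}\label{lem:reduction}
Let $u^\flat$ be given by \eqref{eq:duhamel} with $W=\omega(-i\nabla)$ and the data $\Pi u_0,\Pi u_1,\Pi f$. Then $\|u-u^\flat\|_T\le CD_1$ for all $T$.
\end{lemma}

\begin{proof}
Let $\mathcal A=-\nabla\cdot a\nabla$ and $S(t)=\sin(t\sqrt{\mathcal A})/\sqrt{\mathcal A}$. By Duhamel's formula, it suffices to prove that
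\[
\big\|\cos(t\sqrt{\mathcal A})v-\cos(tW)\Pi v\big\|\le C\|\nabla v\|,\qquad
\big\|S(t)v-W^{-1}\sin(tW)\Pi v\big\|\le C\|v\|.
\]
The Floquet--Bloch transform $v\mapsto\sum_{p\in\Z^d}\hat v(k+p)e^{ip\cdot y}$, $k\in[-\frac12,\frac12)^d$, is unitary and turns $\mathcal A$ into $L(k)$. (On a box, $k$ runs through a finite set.) If $v=\Pi v$, its transform is $\hat v(k)$ times the constant function $1$. For such $v$, both bounds follow from \eqref{eq:gap} with $\nu_1=\mu(k)\ge\lambda|k|^2$, $\nu_2=\lambda/4$ and $\fa_k(1,1)\le\Lambda|k|^2$. The fiber $k=0$ gives no error.

If $\Pi v=0$, then $\|v\|\le\|\nabla v\|/k_1$, which gives the first bound. The second one follows by duality from
\[
|(S(t)v,g)|=|(v,S(t)g)|\le k_1^{-1}\|v\|\,\|\nabla S(t)g\|\le k_1^{-1}\lambda^{-1/2}\|v\|\,\|g\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:error}]
Suppose first that $\tu$ is given by \eqref{eq:duhamel} with a symbol that satisfies
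\begin{equation}\label{eq:hyp}
\tom(k)\ge c\min\{|k|,1\}\quad\text{on }\R^d,\qquad|\omega(k)-\tom(k)|\le(C|k|)^n\quad\text{for }|k|\le k_1.
\end{equation}
The first condition gives $\|(1-\Pi)\tu\|_T\le CD_1$. The derivative of $x\mapsto\sin(tx)/x$ is bounded by $2t/x$. For $0<|k|\le k_1$ and $t\le T$, we thus have
\[
|\cos t\omega-\cos t\tom|+|k|\,\Big|\frac{\sin t\omega}{\omega}-\frac{\sin t\tom}{\tom}\Big|
\le C\min\big\{1,T(C|k|)^n\big\}\le\big(CT^{1/n}|k|\big)^\sigma .
\]
Hence $\|u^\flat-\Pi\tu\|_T\le(CT^{1/n})^\sigma D_\sigma$, and Lemma \ref{lem:reduction} yields \eqref{eq:error}.

In case (i), \eqref{eq:hyp} follows from Lemma \ref{lem:explicit} and $|\omega-\tom|\le|\mu-\tom^2|/\omega$. For an arbitrary equation in $\fam_s$, \eqref{eq:constraint} gives both bounds of \eqref{eq:hyp} on $|k|\le k_1$, with constants depending on the equation. For $|k|>k_1$, we use instead $|\sin(t\tom)/\tom|\le T(|k|/k_1)^{n-1}$.

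We turn to case (ii). Let $U=(U_j)_{j\ge0}$ be the Fourier transform of $(\tu,v_1,v_2,\dots)$ and let $\one=(1,\dots,1)$. The system reads $\partial_t^2U+H(k)U=\hat f\one$, with initial data $\hat u_0\one$ and $\hat u_1\one$. The matrix $H(k)$ is self-adjoint for the norm $\|U\|^2=\sum_jw_j|U_j|^2$, and its form is
\[
k^2|U_0|^2+\sum_{j\ge1}\frac{w_j}{\theta_j}|U_j-U_0|^2.
\]
This form is at least $\nu_0\|U\|^2$ on $\{U_0=0\}$, so the second eigenvalue is at least $\nu_0$. It equals $k^2$ at $\one$, and $\|\one\|^2=1/a^0$, so the lowest eigenvalue satisfies $\tmu\le a^0k^2$. If $\tmu\le\nu_0/2$, the eigenvalue equation gives $U_j=U_0/(1-\theta_j\tmu)$, and then
\[
k^2=Z_s(\tmu)\le2\tmu/a^0.
\]
In all cases $\tmu\ge\frac12\min\{\nu_0,\lambda k^2\}$, which is the first condition of \eqref{eq:hyp} for $\tom=\sqrt{\tmu}$. We apply \eqref{eq:gap} to $\one$ and use $|U_0|\le w_0^{-1/2}\|U\|\le\sqrt\Lambda\|U\|$. This shows that $\tu$ differs by at most $CD_1$ from the function \eqref{eq:duhamel} with symbol $\tom$.

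It remains to check the second condition. For $|k|\le k_1$, both $\mu$ and $\tmu$ lie in $[0,\nu_0/2]$, where $Z_s'\ge1/a^0$. Moreover, $Z(\mu)=k^2=Z_s(\tmu)$. By \eqref{eq:radau}, the moments of $\eta$ and of $\sum_jw_j\delta_{\theta_j}$ agree up to order $2s$, and those of order $l$ lie in $[0,\nu_0^{-l}/a^0]$. Therefore
\[
|\mu-\tmu|\le a^0|Z_s(\mu)-Z(\mu)|\le\mu\sum_{l\ge2s+1}(\mu/\nu_0)^l\le2\mu\,(\mu/\nu_0)^{2s+1}.
\]
Dividing by $\omega$ gives $|\omega-\tom|\le(C|k|)^{4s+3}$.
\end{proof}

\subsection{Proof of the barrier (Theorem \ref{thm:barrier})}

We first reduce the theorem to a statement on the symbol.

\begin{lemma}\label{lem:test}
Let $n\ge3$ and let $Q$ be the symbol of a local equation. Assume that there are a real unit vector $e$ and $c>0$ such that
\begin{equation}\label{eq:defect}
\max_\pm\big|Q\big(\pm\omega(\rho e),\rho e\big)\big|\ge c\rho^{n+1}\qquad\text{for all small }\rho>0.
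\end{equation}
Then the conclusion \eqref{eq:barrier} holds for this equation and this $n$.
\end{lemma}

\begin{proof}
Let $\rho=KT^{-1/n}$, where $K\ge1$ is chosen below and $T$ is then taken large. Choose a ball $V$ centered at $\rho e$, of radius less than $\rho/2$, and a sign such that $\varpi=\pm\omega$ satisfies $|Q(\varpi(k),k)|\ge\frac c2\rho^{n+1}$ on $V$. Let $\hat u_0$ be the indicator function of $V\cup(-V)$. Fix $\varphi\in C_c^\infty(0,1)$ with $\varphi\ge0$ and $\int\varphi=1$, and set
\[
J_jv(k)=\frac1T\int_0^T\varphi^{(j)}(t/T)\,e^{-it\varpi(k)}\,\hat v(t,k)\,dt,\qquad k\in V.
\]
Then $\|J_jv\|_{L^2(V)}\le\|\varphi^{(j)}\|_{L^1}\|v\|_T$. Testing the equation $Q(-i\partial_t,k)\hat{\tu}=0$ against $\varphi(t/T)e^{-it\varpi}$ gives
\[
\sum_{j\ge0}\frac{i^j}{j!\,T^j}\,\partial_\zeta^jQ(\varpi,k)\,J_j\tu=0 .
\]
On $V$, we have $\partial_\zeta Q(\varpi,k)=O(\rho)$, and the higher derivatives are bounded. Since $1/T\le\rho$,
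\[
\|J_0\tu\|_{L^2(V)}\le C\rho^{-n-1}\frac\rho T\|\tu\|_T=CK^{-n}\|\tu\|_T\le\tfrac1{10}\|\tu\|_T
\]
for a suitable $K$. On the other hand, Lemma \ref{lem:reduction} gives $\|u-u^\flat\|_T\le C\rho\|u_0\|$, and $J_0u^\flat=(\frac12+O((\rho T)^{-1}))\hat u_0$ on $V$. As $T\to\infty$, we have $\rho\to0$ and $\rho T\to\infty$. With $E=\|u-\tu\|_T$ and $\|u\|_T\le\|u_0\|$, we obtain
\[
\Big(\frac1{2\sqrt2}-o(1)\Big)\|u_0\|\le\|J_0u\|_{L^2(V)}\le E+\tfrac1{10}(\|u_0\|+E).
\]
Hence $E\ge\frac15\|u_0\|$ for large $T$. Finally, $\hat u_0$ is supported in $\{|k|\le2K/h_n\}$.
\end{proof}

The media are of the form
\[
a(y)=1+2\delta\sum_{p\in F}\alpha_p\cos(p\cdot y),
\]
where $F\subset\Z^d$ is finite, $F\cap(-F)=\emptyset$ and $\alpha_p\in\R$. The simple eigenvalue $\mu$ is jointly analytic in $k,\delta,\alpha$ for small $k$ and $\delta\alpha$ \cite[Chapter VII]{Kato}. At $\delta=0$, the eigenfunctions of $L(k)$ are the $e^{ip\cdot y}$, and the matrix element of the perturbation between $1$ and $e^{\pm ip\cdot y}$ is $\delta\alpha_p\,k\cdot(k\pm p)$. Second order perturbation theory gives
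\begin{equation}\label{eq:weak}
\mu(k)=k\cdot k-\delta^2\sum_{p\in F}\alpha_p^2\sum_\pm\frac{(k\cdot(k\pm p))^2}{|p|^2\pm2k\cdot p}+O(\delta^3),
\end{equation}
where the remainder is $\delta^3$ times an analytic function. For $d=1$, this becomes
\begin{equation}\label{eq:weak1}
\frac{\mu(k)}{k^2}=1-2\delta^2\sum_{p\in F}\alpha_p^2\Big(1+\frac{k^2}{p^2-4k^2}\Big)+O(\delta^3).
\end{equation}

\subsubsection*{The case $d\ge2$}

Let $e_*=(1,i,0,\dots,0)$. We construct media such that
\begin{equation}\label{eq:jet}
\mu_4(e_*)=\dots=\mu_{2s+2}(e_*)=0,\qquad\mu_{2s+4}(e_*)\ne0 .
\end{equation}
We use frequencies $p=(p_1,p_2,0,\dots,0)\ne0$ and write $z_p=p_1-ip_2$. At $k=ze_*$, the inner sum in \eqref{eq:weak} equals $2|p|^2z^2/(z_p^2-4z^2)$. Hence the map
\[
\Psi(\delta,\alpha)=\delta^{-2}\big(\mu_{2j}(e_*)\big)_{j=2}^{s+2}\in\C^{s+1}
\]
is real analytic near $\delta=0$, with
\[
\Psi(0,\alpha)=\sum_{p\in F}\alpha_p^2\,\Phi(p),\qquad\Phi(p)=\Big(-\tfrac12|p|^2(2/z_p)^{2j}\Big)_{j=2}^{s+2}.
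\]

The convex cone generated by all the $\Phi(p)$ is the whole of $\C^{s+1}$. Otherwise it lies in a real half-space, and there are $c_j\in\C$, not all zero, with $\re\sum_jc_jz_p^{-2j}\ge0$ for all $p$. Replace $p$ by $Np$ and let $N\to\infty$. For the least $j$ with $c_j\ne0$, we get $\re(c_jz_p^{-2j})\ge0$ for all $p$. This is impossible, because the arguments of the $z_p$ are dense.

Finitely many $\Phi(p)$ therefore generate $\C^{s+1}$ as a cone. Since $\Phi(-p)=\Phi(p)$, we can index them by a set $F$ with $F\cap(-F)=\emptyset$. Writing $(0,\dots,0,1)-\sum_F\Phi(p)$ as a nonnegative combination of these vectors, we find $\alpha_p\ge1$ with $\Psi(0,\alpha)=(0,\dots,0,1)$. At this point, the derivative of $\Psi$ in $\alpha$ is onto. By the implicit function theorem, $\Psi(\delta,\alpha(\delta))=(0,\dots,0,1)$ for all small $\delta$, with $\alpha(\delta)$ bounded. For $\delta\ne0$, this is \eqref{eq:jet}.

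Now let $Q$ be the symbol of a local equation of order $2s+2$. Define a polynomial $P$ by $P(\zeta^2,k)=\frac12(Q(\zeta,k)+Q(-\zeta,k))$, and set $G(k)=P(\mu(k),k)$. The derivative of $P$ in its first variable is $1$ at the origin. By \eqref{eq:jet},
\[
G(ze_*)=P\big(\mu_2(e_*)z^2,ze_*\big)+\mu_{2s+4}(e_*)z^{2s+4}+O(z^{2s+5}).
\]
The first term is a polynomial in $z$ of degree at most $2s+2$, so it cannot cancel the second. Thus the holomorphic function $G$ vanishes to order at most $2s+4$ at the origin. Its lowest homogeneous part is nonzero at some real unit vector $e$. This gives \eqref{eq:defect} with $n=2s+3$, and Lemma \ref{lem:test} concludes the proof for $d\ge2$.\hfill$\square$

\subsubsection*{The case $d=1$}

Let $m=2s+2$, $F=\{1,\dots,m\}$ and $\alpha_p=1$.

\emph{Step 1: replacing $\omega$ by a rational function.} The function $\varpi(k)=k\sqrt{\mu(k)/k^2}$ is odd, analytic near $0$, and equal to $\omega$ for $k>0$. By \eqref{eq:weak1}, its coefficient of $k^{2j+1}$ is $-\frac14\delta^2\sum_{l=1}^m(l/2)^{-2j}+O(\delta^3)$ for $1\le j\le m$. Given $0<\kappa_1<\dots<\kappa_m$, a Vandermonde system determines real numbers $c_l$ such that
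\[
R(k)=\sqrt{a^0}\,k-\sum_{l=1}^m\frac{c_lk^3}{\kappa_l^2-k^2}\qquad\text{satisfies}\qquad\varpi(k)-R(k)=O(k^{2m+3}).
\]
For $\kappa_l=l/2$, we have $c_l=\frac14\delta^2+O(\delta^3)$. Fix $\delta\ne0$ so small that all the $c_l$ are positive. They remain positive when the $\kappa_l$ are moved slightly. The poles $\pm\kappa_l$ delimit $2m-1$ bounded intervals. On each of them, $R$ tends to $+\infty$ at the left end and to $-\infty$ at the right end.

\emph{Step 2: reduction to real roots.} Let $Q$ be the symbol of a stable local equation of order $m$. Let $Q^*$ have the conjugate coefficients, and set $Q_1=\frac12(Q+Q^*)$. For real $k$, the roots of $Q(\cdot,k)$ lie in $\im\zeta\ge0$. So in $\im\zeta<0$, the quotient $Q^*/Q$ either is constant or has modulus less than one. Hence the real polynomial $Q_1(\cdot,k)$ either vanishes identically or has only real roots. Write
\[
Q_1(\zeta,k)=\sum_{j=0}^Nq_j(k)\zeta^j,\qquad q_N\not\equiv0,\quad\deg q_N\le m-N.
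\]
Near a real point $k_*$, its roots are Puiseux series in $k-k_*$. All their determinations are real on both sides of $k_*$, which excludes fractional exponents (Rellich's argument). The roots can therefore be labeled as real meromorphic functions $\zeta_1,\dots,\zeta_N$ on $\R$.

At any real point, $q_N$ vanishes to an order at least the sum of the orders of the poles of the $\zeta_i$. Indeed, if exactly $j$ of them have a pole there, their product is the dominant term of the elementary symmetric function $\pm q_{N-j}/q_N$. In particular, the total number $N_p$ of real poles, with multiplicities, satisfies $N_p\le m-N$. We choose the $\kappa_l$ so that $q_N(\pm\kappa_l)\ne0$.

Since $Q_1=\zeta^2-a^0k^2+\cdots$, exactly two roots vanish at $k=0$. They are $\zeta_\pm=\pm\sqrt{a^0}k+O(k^2)$, and near the origin $Q_1$ is $(\zeta-\zeta_+)(\zeta-\zeta_-)$ times a nonvanishing function. Let $n'$ be the order of the zero of $R-\zeta_+$ at $0$. Then $Q_1(R(k),k)$ vanishes at $0$ to order $n'+1$.

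\emph{Step 3: counting intersections.} Consider
\[
\prod_l(\kappa_l^2-k^2)^N\,Q_1(R(k),k)=\prod_l(\kappa_l^2-k^2)^N\,q_N(k)\prod_{i=1}^N\big(R(k)-\zeta_i(k)\big).
\]
This is a polynomial of degree at most $2mN+m$, because $R=O(k)$ at infinity. It does not vanish at $\pm\kappa_l$. By Step 2, the factor $q_N$ compensates all the poles of the $\zeta_i$. So the total number $N_z$ of real zeros of the functions $R-\zeta_i$, with multiplicities, satisfies $N_z\le2mN+m$.

On each of the $2m-1$ intervals, each $R-\zeta_i$ starts positive and ends negative, so it has a zero or a pole there. On the middle interval, $R-\zeta_+$ has a zero of order $n'$. On the same interval, $R-\zeta_-=2\sqrt{a^0}k+O(k^2)$ passes from negative to positive values at $0$, so it changes sign at least three times. Hence $N_z+N_p\ge N(2m-1)+(n'-1)+2$, and
\begin{equation}\label{eq:count}
n'\le m+N+N_p-1\le2m-1.
\end{equation}
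By Step 1, $Q_1(\varpi(k),k)$ also vanishes to order $n'+1\le2m$. As $|Q|\ge|Q_1|$ at real points, \eqref{eq:defect} holds with $n=2m-1=4s+3$. For an equation of the form \eqref{eq:bous}, we have $N=2$ and $N_p=0$, and \eqref{eq:count} gives \eqref{eq:defect} with $n=m+1=2s+3$. Lemma \ref{lem:test} completes the proof of Theorem \ref{thm:barrier}.\hfill$\square$

\subsection{Proof of the bound on the order (Theorem \ref{thm:log})}

By Lemma \ref{lem:reduction} and Plancherel's theorem, every equation \eqref{eq:bous} satisfies
\begin{equation}\label{eq:symbolerr}
\bigg|\Err-\sup_{t\le T}\ \sup_{0<|k|\le k_1}\frac{|\cos t\omega(k)-\cos t\tom(k)|}{|k|}\bigg|\le C(d,\lambda,\Lambda).
\end{equation}
This settles the case $\mu\equiv\mu_2$. If the medium is dispersive, choose a real unit vector $e$ such that $g(z)=\mu(ze)$ is not a polynomial of degree at most two. We show that $g$ is multivalued. This prevents fast rational approximation, a principle that goes back to Gonchar \cite{Gon}.

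\begin{lemma}\label{lem:multi}
There are two paths from $0$ to a point $z_1\in\C$ along which $g$ continues analytically to different germs $g_1,g_2$.
\end{lemma}

\begin{proof}
Suppose not. Then the complete analytic continuation of $g$ is a single-valued function on an open set $U$. The operators $L(ze)$, $z\in\C$, form a holomorphic family with compact resolvent. By \cite[Chapter VII, \S\S1 and 4]{Kato}, the set $X$ of pairs $(z,\nu)$ such that $\nu$ is an eigenvalue of $L(ze)$ is closed. Near each of its points, it is the zero set of a monic polynomial in $\nu$ with holomorphic coefficients. By the identity theorem, the graph of $g$ over $U$ lies in $X$.

We claim that $|g|\to\infty$ at every $z_*\in\partial U$. Otherwise $(z_j,g(z_j))\to(z_*,\nu_*)\in X$ for some $z_j\in U$. For large $j$, the germ of $g$ at $z_j$ is a root of the local polynomial at $(z_*,\nu_*)$. It thus continues boundedly along every path in a small punctured disc around $z_*$. This continuation is single-valued by assumption, so the singularity is removable and $z_*\in U$, a contradiction.

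On a disc $|z|<r$, define $h=1/(g+\Lambda r^2+1)$ in $U$ and $h=0$ elsewhere. By \eqref{eq:range} and the claim, $h$ is continuous, with $\re h>0$ in $U$. Rad\'o's theorem states that a continuous function which is holomorphic outside its zero set is holomorphic. The minimum principle then gives $\re h>0$ on the whole disc. Hence $U=\C$. But an entire function with $\re g\ge-\Lambda|z|^2$ is a polynomial of degree at most two, by the Borel--Carath\'eodory inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Let $m=2s+2$. Constants now depend only on $a$. Set $p(z)=B(ze)$ and $q(z)=A(ze)$, and multiply both by a constant so that their largest coefficient has modulus one. Let $G=pg-q$, $r=k_0/7$ and $S=\max_{|z|\le r}|G|$.

Cover the two paths of Lemma \ref{lem:multi} by finite chains of discs. On these discs, the continuations of $G$ are bounded by $C^m$. The three circles theorem, applied along the chains, gives $\vartheta\in(0,1)$ and a fixed disc around $z_1$ on which $|pg_i-q|\le C^mS^\vartheta$, $i=1,2$. On a smaller disc where $|g_1-g_2|\ge c$, it follows that $|p|+|q|\le C^mS^\vartheta$. By Cauchy's inequalities, the coefficients of $p$ and $q$ obey a bound of the same form. Hence $S\ge c^m$.

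Let $\rho\le r$ and $I=[\rho/2,\rho]$. Interpolate $G$ at $N+1$ equidistant points of $I$. On $|z|\le r$, the moduli of the Lagrange polynomials sum to at most $(8Nr/\rho)^N/N!\le(24r/\rho)^N$. Hermite's formula on the circle of radius $6r$ bounds the remainder by $2^{-N}C^m$. Therefore
\[
c^m\le(24r/\rho)^N\max_I|G|+2^{-N}C^m .
\]
Take for $N$ a large fixed multiple of $m$. Since $|p|\le2$ on $I$, we obtain a constant $K$ such that $|\mu-A/B|\ge\rho^{Km}$ at some $k\in Ie$. Let $\rho\le\rho_0$, where $\rho_0\le\min\{r,k_1\}$ and $\sqrt\Lambda\rho_0\le\frac12$. At this point $k$, we have $\omega\le\frac12$, and so
\[
|\omega-\tom|\ge\tfrac12\rho^{Km}\ge2\pi\rho^{(K+2)m}.
\]

Choose $\rho=T^{-1/((K+2)m)}$. If $\rho>\rho_0$, the theorem is trivial with $C\ge1/\rho_0$. Otherwise $T|\omega-\tom|\ge2\pi$, and we use
\begin{equation}\label{eq:product}
|\cos t\omega-\cos t\tom|=2\,\big|\sin\tfrac t2(\omega-\tom)\big|\,\big|\sin\tfrac t2(\omega+\tom)\big|.
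\end{equation}
While $\frac t2|\omega-\tom|$ runs through $[\frac\pi4,\frac{3\pi}4]$, the first sine is at least $1/\sqrt2$ in modulus, and the argument of the second sweeps an interval of length at least $\pi/2$. So \eqref{eq:product} is at least $1$ for some $t\le T$. By \eqref{eq:symbolerr}, $\Err\ge1/\rho-C$.
\end{proof}

\subsection{Proof of the criterion for the best equation (Theorem \ref{thm:best})}

By \eqref{eq:constraint}, we have $\mu-A/B=\sum_rb^{2r}\mu_{2s+4-2r}+O(|k|^{2s+6})$. Hence
\[
|\omega-\tom|\le(M+o(1))|k|^n\qquad\text{as }k\to0,
\]
with equality along a direction $e$ that realizes $M$. By \eqref{eq:product}, $|\cos t\omega-\cos t\tom|\le c_n(T|\omega-\tom|)^{1/n}$ for $t\le T$. For any fixed $\rho>0$, the frequencies $|k|\ge\rho$ contribute at most $2/\rho$ to the supremum in \eqref{eq:symbolerr}. Letting $T\to\infty$ and then $\rho\to0$ gives $\limsup\Err/T^{1/n}\le c_nM^{1/n}$.

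Conversely, assume that $M>0$. Let $x$ realize $c_n$ and take $k=(x/(MT))^{1/n}e$. Then $T|\omega-\tom|\to x$ and $T(\omega+\tom)\to\infty$. We can thus choose $t\le T$, with $t/T\to1$, such that the second sine in \eqref{eq:product} has modulus one. This gives the matching lower bound in \eqref{eq:symbolerr}.

Finally, let $d=1$, $z=k^2$, $p=A/z=\sum_ra^{2r}z^r$ and $\Gamma=z/\mu$. Condition \eqref{eq:constraint} says that $B$ is the Taylor polynomial of degree $s$ of $p\Gamma$. Since $A/B-\mu=z(p\Gamma-B)/(B\Gamma)$ and $\Gamma(0)=1/a^0$,
\[
M=\frac{\sqrt{a^0}}2\,\Big|\sum_{r=0}^sa^{2r}\gamma_{s+1-r}\Big|.
\]
If $\gamma_1,\dots,\gamma_{s+1}>0$, this is minimal over $a^{2r}\ge0$ exactly when $a^{2r}=0$ for $r\ge1$. The corresponding coefficients $b^{2r}=a^0\gamma_r$ are positive, so the equation belongs to $\fam_s$.\hfill$\square$

\section{Conclusion}

We have identified the longest timescale that stable local equations of order $2s+2$ can reach on all periodic media, together with the sharp regularity of the data. In dimension $d\ge2$, an explicit Boussinesq-type equation is optimal, and higher time derivatives bring no gain in the worst case. In dimension one, they double the exponent, and the oscillator model \eqref{eq:osc} is optimal.

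The media of Theorem \ref{thm:barrier} depend on $s$. On one fixed dispersive medium, Theorem \ref{thm:log} shows that the exponent grows at most linearly with the order for equations of the form \eqref{eq:bous}. We do not know whether stable equations with higher time derivatives can achieve superlinear growth on a fixed medium. The corresponding barriers for systems, such as linear elasticity, are also open.

\end{document}
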